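\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Pp}{\mathsf{P}}
\newcommand{\uS}{\underline{S}}
\newcommand{\head}[1]{\par\bigskip$\bullet$ {\bf #1:}\quad}

\begin{document}

\title{Exact Scale Dependence of Intermittency Exponents\\ in the Random Cascade}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The intermittency exponents defined by ratios of locally averaged dissipation are derived exactly in the binary random cascade, for every scale ratio $2^n$ and every real order $q>0$. The $q$-th moment of the ratio is a sum of exponentials in $n$, generated by the orders $q,q+1,q+2,\dots$, plus a remainder given in closed form. The subleading amplitudes are expressed through the leading one at the shifted orders. For large enough weights the sum stops at a threshold order, and the asymptotic form of the remainder is found there. For independent weights, the scale dependence vanishes only if the weights have a symmetric beta distribution.
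\end{abstract}

PACS-number: 47.27

\head{INTRODUCTION}
Turbulence dissipates much of its energy in rare, intense spots. The usual picture of their origin is a cascade, in which the density of energy flux is multiplied by a random weight each time an eddy breaks up \cite{man}. A probe does not see these weights. The nearest measurable substitute for a product of $n$ weights is the breakdown coefficient $M_n$ \cite{nov,pnp}. It is the mean dissipation on a short segment divided by that on a surrounding segment $2^n$ times longer. The flux is not conserved along a one-dimensional cut, so the denominator fluctuates, and it is correlated with the numerator. The exponents obtained from moments of $M_n$ therefore depend on the scale ratio.

Malkin \cite{mal} solved the cascade for a simpler quantity, a ratio of moments of integer order. He passed to the moments of the ratio by a heuristic interpolation. Jouault, Greiner and Lipa \cite{jgl} studied the ratio for $n=1$, mostly by simulation. The same moments appear in disordered systems as annealed participation ratios. There Fyodorov \cite{fyo} predicted that the exponents saturate above a threshold order, and Wong \cite{won} proved this for Gaussian fields. Factors $n^{-1/2}$ at the threshold and $n^{-3/2}$ above it were predicted in \cite{cao}. For $q=2$ in branching Brownian motion, Chataignier and Pain \cite{cp} obtained the leading amplitude below the threshold and the order of magnitude elsewhere. The same three regimes are known for exponential functionals of random walks \cite{rw}. All these asymptotic results concern the leading term as $n\to\infty$.

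The terms behind the leading one are found below, for general weights. The idea is that differentiation with respect to the dissipation in the small segment raises the order of the moment by one. Integrating back gives an identity valid at every $n$. The new results are this identity, Eqs.~(\ref{main})--(\ref{cj}), its continuation to the threshold, Eq.~(\ref{edge}), and the classification that follows from Eq.~(\ref{first}). The mechanism has continuous-time relatives in the spectral theory of exponential functionals \cite{spec}.

\head{WEIGHTS AND DISSIPATION}
A unit segment is halved repeatedly. At each division the flux densities in the two halves are multiplied by positive weights $W,W'$. The pairs $(W,W')$ of different divisions are independent and have a common law, symmetric under $W\leftrightarrow W'$. The model of \cite{mal} is the special case of {\it independent weights}, in which $W$ and $W'$ are also independent of each other. Throughout, $W$ is not constant and, for some $\delta>0$,
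\begin{equation}
\E W=1,\qquad \E[W\log_2W]<1,\qquad G_s\equiv\E W^s<\infty\quad\mbox{for all } s\ge-\delta .
\label{ass}
\end{equation}
Put $A=W/2$, $A'=W'/2$ and $m(s)=\E A^s=G_s/2^s$. The function $m$ is strictly convex, with $m(1)=1/2$ and $m'(1)<0$. If $\Pp(W>2)>0$, it has a minimum $\rho=m(q_*)$ at a finite point $q_*>1$. Otherwise it decreases everywhere, and we set $q_*=\infty$.

The total dissipation $Z$ is the limit of the total flux after infinitely many divisions. It satisfies $Z=AZ_1+A'Z_2$, where $Z_1,Z_2$ are independent copies of $Z$, independent of $(A,A')$. It is known \cite{kp} that under (\ref{ass}) $\E Z=1$, and that $g_p\equiv\E Z^p$ is finite whenever $p>1$ and $m(p)<1/2$. Thus $g_p$ is finite for $0\le p\le q_*$ and slightly beyond.

Let $M_n$ be the dissipation in one of the $2^n$ cells of generation $n$, divided by $2^{-n}Z$. Its law is the same for all these cells. The measured exponents $\mu_{n,q}$ and the bare exponents $\mu_q$ are defined by
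\begin{equation}
\E M_n^q=2^{n\mu_{n,q}},\qquad G_q=2^{\mu_q}.
\label{def}
\end{equation}
The first definition is Eq.~(20) of \cite{mal}. The letters $C,c$ below denote positive constants independent of $n$, and $\E[X;\Omega]$ is the average of $X$ times the indicator of $\Omega$.

\head{BASIC EQUATIONS}
Follow the line of ancestors of the chosen cell. At step $k$ the line receives a factor $A_k$, and the discarded half carries relative dissipation $Y_k$. The pairs $(A_k,Y_k)$ are independent copies of $(A,Y)$, where $Y=A'Z_2$. Write
\[
\Pi_k=A_1\cdots A_k,\qquad U_n=\sum_{k=1}^n\Pi_{k-1}Y_k,\qquad V_n=\sum_{k=1}^n Y_k/\Pi_k .
\]
The cell contains $\Pi_nZ$, with a copy of $Z$ independent of these pairs, and the rest of the segment contains $U_n$. Reversing the order of the pairs turns $U_n/\Pi_n$ into $V_n$. Hence
\begin{equation}
\E M_n^q=2^{nq}\,\E[Z^qF_{n,q}(Z)],\qquad F_{n,s}(x)\equiv\E(x+V_n)^{-s},\quad x>0.
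\label{red}
\end{equation}
Separating the first pair in $V_{n+1}$ gives the linear recurrence
\begin{equation}
F_{n+1,s}=L_sF_{n,s},\qquad L_sf(x)\equiv\E[A^sf(Ax+Y)],\qquad F_{0,s}=x^{-s}.
\label{rec}
\end{equation}
Neighboring orders are linked by
\begin{equation}
\partial_xF_{n,s}=-sF_{n,s+1},\qquad \partial_xL_s=L_{s+1}\partial_x .
\label{der}
\end{equation}

Small denominators must be controlled first, which can be done by a standard argument \cite{liu}. Let $\phi(t)=\E e^{-tZ}$ and $B=\min(A,A')$, so that $\phi(t)\le\E\phi(Bt)^2$. Since $\Pp(Z=0)=\Pp(Z=0)^2$ and $\E Z=1$, we have $\phi(\infty)=0$. Choose $T$ with $\phi(T)\,\E B^{-\delta}<1$. Then
\[
\phi(t)\le\phi(T)\,\E\phi(Bt)+(T/t)^\delta\,\E B^{-\delta},
\]
and iteration gives $\phi(t)\le Ct^{-\delta}$. So $\E Z^{-\eta}<\infty$ for $0<\eta<\delta$. By the Schwarz inequality, $\E[A^pY^{-\eta}]<\infty$ for $p\ge0$ and $0<\eta\le\delta/2$. The sum $V_N$ is at least the geometric mean of its $N$ terms, and that mean factorizes over the steps. Therefore
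\begin{equation}
\E[V_N^{-s}\,\Pi_N^p]<\infty\qquad\mbox{for } s>0,\quad p\ge0,\quad N\ge2s/\delta .
\label{neg}
\end{equation}
It follows that, for $0<\sigma\le s$,
\begin{equation}
F_{n,s}(x)\le(x^{-s}+x^{\sigma-s})\,F_{n,\sigma}(1),\qquad F_{n,\sigma}(1)\le C\,m(\sigma)^n .
\label{dom}
\end{equation}
The first bound comes from $x/(x+V)\le\min\{1,\ \max(1,x)/(1+V)\}$. For the second, keep only the last $N$ terms of $V_n$, which gives $\E V_n^{-\sigma}\le m(\sigma)^{n-N}\E V_N^{-\sigma}$.

Let $\E_s$ be the average in which the law of each pair $(A_k,Y_k)$ is reweighted by $A_k^s/m(s)$. For $0<s<q_*$, let $\pi_s$ be the law of $U_\infty$ under $\E_s$, and write $\pi_s(f)=\int f\,d\pi_s$. We have $\E_sA^p=m(s+p)/m(s)$. By the Minkowski inequality (or subadditivity, if $p<1$),
\begin{equation}
\pi_s(x^p)<\infty\qquad\mbox{if } p>0,\quad m(s+p)<m(s),\quad g_p<\infty .
\label{mom}
\end{equation}
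Small $p$ always satisfy these conditions, so $U_\infty$ is finite. The law $\pi_s$ is invariant under $x\mapsto Ax+Y$ in the reweighted ensemble, which means $\pi_s(L_sf)=m(s)\pi_s(f)$. Thus
\begin{equation}
\pi_s(F_{n,s})=a(s)\,m(s)^n,\qquad a(s)\equiv\pi_s(x^{-s}).
\label{inv}
\end{equation}
The number $a(s)$ is the decreasing limit of $\E_sU_N^{-s}=m(s)^{-N}\E V_N^{-s}$. It is positive, and it is finite by (\ref{neg}).

\head{EXPLICIT SOLUTION OF EQ.~(\ref{rec})}
A function is fixed by its derivative and its mean over $\pi_s$. Denote the primitive with zero mean by
\[
I_sf(x)=\int\pi_s(dy)\int_y^xf(t)\,dt .
\]
Equations (\ref{der}) and (\ref{inv}) then give, for $0<s<q_*$,
\begin{equation}
F_{n,s}=a(s)\,m(s)^n-s\,I_sF_{n,s+1}.
\label{step}
\end{equation}
This relation can be iterated, as in Abel--Goncharov interpolation. Fix $q>0$ and an integer $J\ge0$ with $q+j<q_*$ for all $0\le j<J$. Define the linear functionals
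\begin{equation}
\Lambda_j(f)=(-1)^jq(q+1)\cdots(q+j-1)\;\E\big[Z^q\,(I_qI_{q+1}\cdots I_{q+j-1}f)(Z)\big],
\label{Lam}
\end{equation}
with $\Lambda_0(f)=\E[Z^qf(Z)]$.

The laws $\pi_s$ may have power tails, so convergence in (\ref{Lam}) needs a check. Call $\sigma$ {\it admissible} if $0<\sigma\le q+J$ and $g_\sigma<\infty$, and if, in the case $J\ge1$, also $\sigma>q+J-1$ and $m(\sigma)<m(q+J-1)$. The value $\min(q+J,q_*)$ is admissible. If $q+J>q_*$, so is any value slightly above $q_*$.

Put $w_s(x)=x^{-s}+x^{\sigma-s}$. For $s=q+j$ with $j<J$ we have $0<s<\sigma$. Hence $w_s\ge1$ and
\[
\Big|\int_y^xw_{s+1}(t)\,dt\Big|\le C\,[w_s(x)+w_s(y)] .
\]
Also $\pi_s(w_s)<\infty$, by (\ref{mom}) and (\ref{inv}). So $|f|\le w_{s+1}$ implies $|I_sf|\le Cw_s$, with all integrals converging absolutely. At the last stage, $\E[Z^qw_q(Z)]=1+g_\sigma$ is finite. Consequently
\begin{equation}
|\Lambda_J(f)|\le C\sup_{x>0}\,|f(x)|/w_{q+J}(x),
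\label{norm}
\end{equation}
and dominated convergence applies to $\Lambda_J$ with the majorant $w_{q+J}$.

Apply (\ref{step}) $J$ times and substitute the result in (\ref{red}). Bound the last term by (\ref{norm}) and (\ref{dom}). This gives the main result. {\it Under the assumptions (\ref{ass}), for every $q>0$, every $J$ as above and every $n\ge0$,}
\begin{equation}
\boxed{\;\E M_n^q=\sum_{j=0}^{J-1}c_j(q)\left(\frac{G_{q+j}}{2^j}\right)^{\!n}+2^{nq}\Lambda_J(F_{n,q+J})\;}
\label{main}
\end{equation}
{\it where $c_j(q)=a(q+j)\Lambda_j(1)$ does not depend on $n$ or $J$, and}
\begin{equation}
|\Lambda_J(F_{n,q+J})|\le C\,m\big(\min(q+J,q_*)\big)^n .
\label{rem}
\end{equation}
The bases $G_{q+j}/2^j=2^qm(q+j)$ decrease strictly with $j$, and the remainder decays faster than all the retained exponentials. If $W\le2$, then $J$ is arbitrary, and (\ref{main}) is an asymptotic expansion to all orders.

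The amplitudes can be made more explicit. The function $Q_j=j!\,I_q\cdots I_{q+j-1}1$ is a monic polynomial of degree $j$. On the polynomials involved, $L_sI_s=I_sL_{s+1}$, because both sides have the same derivative and zero mean over $\pi_s$. Hence $L_qQ_j=m(q+j)Q_j$. With $Q_j=\sum_iu_ix^i$ and $u_j=1$, this is the triangular system
\[
[m(q+j)-m(q+i)]\,u_i=\sum_{r=i+1}^{j}\binom{r}{i}\,\E[A^{q+i}A'^{\,r-i}]\;g_{r-i}\,u_r,\qquad i<j .
\]
In terms of these polynomials,
\begin{equation}
c_0(q)=g_q\,a(q)>0,\qquad c_j(q)=\binom{-q}{j}\,\frac{\E[Z^qQ_j(Z)]}{g_{q+j}}\;c_0(q+j).
\label{cj}
\end{equation}
Thus {\it each subleading amplitude of order $q$ equals the leading amplitude of order $q+j$ times an algebraic expression in moments.} For independent weights and integer $q$, that expression is a rational function of $G_2,\dots,G_{q+j}$. For independent weights and any $q<q_*-1$, the first polynomial is $Q_1=x-G_q/(2G_q-G_{q+1})$, and
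\begin{equation}
c_1(q)=q\,c_0(q+1)\left[\frac{g_q}{g_{q+1}}\,\frac{G_q}{2G_q-G_{q+1}}-1\right].
\label{c1}
\end{equation}
This vanishes at $q=1$, where $g_2=1/(2-G_2)$, as $\E M_n=1$ requires.

\head{END OF THE HIERARCHY}
In this section $q_*<\infty$, and $\ln W$ is non-lattice, that is, not confined to an arithmetic progression. The iteration stops when $q+J$ reaches $q_*$. The remainder is then governed by the limits
\begin{align}
n^{3/2}\rho^{-n}F_{n,s}(x)&\to h_s(x)\in(0,\infty),\qquad s>q_*,\label{h}\\
n^{1/2}\rho^{-n}F_{n,q_*}(x)&\to\kappa\in(0,\infty),\label{kap}
\end{align}
where $\kappa$ does not depend on $x$. Limits of this type are familiar \cite{rw,abkv}. A derivation along the usual lines is included, because here $Y$ may depend on $A$ and may have only a few negative moments.

Write $\E_*,\Pp_*$ for the reweighted ensemble at $s=q_*$. In it, $S_k=\ln\Pi_k$ is a centered non-lattice random walk of finite variance. Put $\uS_n=\min_{0\le k\le n}S_k$ and $\ell_n=(n+1)^{-3/2}$. Three published facts are used, each valid for $-S$ as well as $S$. Let $\theta>0$ and $y\ge0$.
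\begin{itemize}
\item[(a)] $\E_*[e^{-\theta(y+S_n)};\,y+\uS_n\ge0]\le C(1+y)\ell_n$, uniformly in $y$ and $n$.
\item[(b)] The measures $n^{3/2}e^{-\theta z}\,\Pp_*(y+S_n\in dz,\ y+\uS_n\ge0)$ converge weakly to a finite, nonzero, absolutely continuous measure.
\item[(c)] $\Pp_*(y+\uS_n\ge0)\le C(1+y)(n+1)^{-1/2}$ and $\Pp_*(\uS_n\ge0)\ge c\,(n+1)^{-1/2}$.
\end{itemize}
Fact (a) is Corollary 2.4 of \cite{abkv}. Fact (b) is Proposition 2.1 there, combined with the continuity theorem for Laplace transforms. Fact (c) is from \cite{koz}. Undoing the reweighting in (a) gives
\begin{equation}
\Pp(y+\uS_n\ge0)\le C(1+y)\,e^{q_*y}\rho^n\ell_n .
\label{stay}
\end{equation}

To prove (\ref{h}), fix $x>0$, $s>q_*$, $N\ge2s/\delta$ and a depth $H\ge0$. Consider $F_{n+N,s}(x)$, and let $\Omega$ be the event $\uS_n\ge-H$.

First, deep minima are negligible. Split according to a time $k\le n$ at which $\uS_n$ is attained, and keep only the $N$ terms of $V_{n+N}$ that follow it:
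\[
\E[V_{n+N}^{-s};\Omega^c]\le\sum_{k=0}^n\E[e^{sS_k};\,S_k=\uS_k<-H]\;\E[V_N^{-s};\,\uS_{n-k}\ge0].
\]
Let $\theta=(s-q_*)/2$. By reweighting, time reversal and (a), the first factor is at most $Ce^{-\theta H}\rho^k\ell_k$. The second is at most $C\rho^{n-k}\ell_{n-k}$. For $n-k\le N$ this follows from (\ref{neg}). For larger $n-k$, condition on the first $N$ steps, use (\ref{stay}) with $y=S_N$, and then use (\ref{neg}) with $p=q_*+1$. Since $\sum_k\ell_k\ell_{n-k}\le C\ell_n$, the event $\Omega^c$ contributes at most $Ce^{-\theta H}\rho^n\ell_n$.

Second, on $\Omega$ the middle terms of $V_{n+N}$ are negligible. For $1\le k\le n$, apply (\ref{stay}) to the steps after $k$:
\begin{align}
\E[Y_k/\Pi_k;\Omega]&\le C_H\,\rho^n\ell_{n-k}\,\E_*\big[(Y_k/A_k)\,e^{-S_{k-1}}(1+H+S_k);\,\uS_k\ge-H\big]\nonumber\\
&\le C_H'\,\rho^n\ell_{n-k}\,\ell_k .
\label{mid}
\end{align}
The last line uses $1+H+S_k\le(1+H+S_{k-1})(1+|\ln A_k|)$, the finiteness of $\E_*[(Y/A)(1+|\ln A|)]$, and (a). The function $(x+V)^{-s}$ is Lipschitz in $V\ge0$. So deleting the terms with $K<k\le n-K$ changes the average over $\Omega$ by at most $C_H''K^{-1/2}\rho^n\ell_n$.

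Third, the truncated average converges. Condition on the first $K$ steps, with $S_K=y$ and $V_K=v$. Averaging over the last $K+N$ steps produces the function
\[
\psi(z)=\E\big[(x+v+e^{-z}V_{K+N})^{-s};\,z+\uS_K\ge-H\big]
\]
of the position $z=S_{n-K}$. It is bounded and nondecreasing, hence continuous almost everywhere. By (b), the average of $\psi$ over the $n-2K$ middle steps, restricted to paths staying at or above $-H$ and divided by $\rho^n\ell_n$, has a finite limit. The bound (\ref{stay}) supplies an integrable majorant for the remaining average over $(y,v)$.

Letting $n$, then $K$, then $H$ tend to infinity proves that the limit (\ref{h}) exists and is finite. To see that it is positive, take $H=0$. Then $\Pp(\Omega)\ge c\rho^n\ell_n$ by (b), and $\E[V_n\,|\,\Omega]\le C$ by (\ref{mid}). Jensen's inequality gives $F_{n,s}(x)\ge c\rho^n\ell_n$.

To prove (\ref{kap}), put $f_n=\rho^{-n}F_{n,q_*}$. Use (\ref{der}), (\ref{h}), and (\ref{dom}) with $\sigma=s=q_*+1$. They show that $n^{3/2}[f_n(x)-f_n(1)]$ converges and is bounded in modulus by $C(x^{-q_*}+x)$. This majorant is integrable under $\E_*$ at $x=A+Y$, and $f_{n+1}(1)=\E_*f_n(A+Y)$. So $n^{3/2}[f_n(1)-f_{n+1}(1)]$ has a finite limit, which we call $\kappa/2$.

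Next, $f_n(1)=\E_*(\Pi_n+U_n)^{-q_*}$ tends to zero. Indeed, $U_n$ increases to infinity because the walk oscillates, and $\E_*U_N^{-q_*}<\infty$ by (\ref{neg}). Summing the differences gives $n^{1/2}f_n(x)\to\kappa$.

For positivity, let $\Omega'$ be the event $\max_{k\le n}S_k\le0$. Facts (a) and (c), used as in (\ref{mid}), give $\E_*[\Pi_{k-1}Y_k;\Omega']\le C\ell_k(n-k+1)^{-1/2}$. Hence $\E_*[\Pi_n+U_n\,|\,\Omega']\le C$. Jensen's inequality and (c) then give $\kappa>0$.

Now let $J$ be the number of integers $j\ge0$ with $q+j<q_*$. If $q+J>q_*$, take an admissible $\sigma>q_*$. If $q+J=q_*$, take $\sigma=q_*$. In both cases (\ref{dom}), with (\ref{h}) or (\ref{kap}) at $x=1$, provides the majorant needed to pass to the limit in $\Lambda_J$. {\it The remainder in (\ref{main}) is then}
\begin{equation}
\Lambda_J(F_{n,q+J})=\rho^n\times
\begin{cases}
n^{-3/2}\,[\Lambda_J(h_{q+J})+o(1)], & q+J>q_*,\\[2pt]
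n^{-1/2}\,[\kappa\,\Lambda_J(1)+o(1)], & q+J=q_* .
\end{cases}
\label{edge}
\end{equation}
For $q\ge q_*$ the sum in (\ref{main}) is empty, and the amplitude in (\ref{edge}) is positive. For $q<q_*$ that amplitude may vanish at special orders, as it does at $q=1$.

\head{SCALE-INDEPENDENT SOLUTIONS}
In this section the weights are independent. Then $Z=Y_1+Y_2$, with independent copies of $Y$. For integer $k\ge2$ with $m(k)<1/2$, the moments $y_k=\E Y^k$ follow from $y_1=1/2$ and
\begin{equation}
y_k=m(k)\,g_k,\qquad g_k=2y_k+\sum_{0<i<k}\binom ki y_i\,y_{k-i}.
\label{yk}
\end{equation}

One solution is known (see \cite{jgl}). Let $A$ have the symmetric beta density proportional to $[A(1-A)]^{\alpha-1}$, with moments $b(k)=\prod_{i=0}^{k-1}(\alpha+i)/(2\alpha+i)$. Then $Y$ and $Z$ are gamma variables of shapes $\alpha$ and $2\alpha$, with a common scale. Under $\E_q$, the variable $A$ is beta with parameters $(\alpha+q,\alpha)$. So the gamma law of shape $2\alpha+q$ is invariant under $x\mapsto Ax+Y$. The invariant law is unique because $\Pi_n\to0$, so this law is $\pi_q$. It is also the law of $Z$ reweighted by $Z^q$. Equations (\ref{red}) and (\ref{inv}) give $\E M_n^q=c_0(q)G_q^n$, and $n=0$ fixes $c_0(q)=1$. Hence $\mu_{n,q}=\mu_q$ for all $n$ and $q$.

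The expansion (\ref{main}) shows how other weights depart from this solution. Let $k$ be an integer with $3\le k<q_*$. Then $1<G_2<2$, so there is a unique $\alpha$ with $b(2)=m(2)$. Suppose that $m(i)=b(i)$ for all integers $1\le i<k$, which is automatic for $k=3$. By (\ref{yk}), the $y_i$ with $i<k$ have their gamma values, and $y_k$ exceeds its gamma value by
\[
d=g_k\,\frac{m(k)-b(k)}{1-2b(k)} .
\]
Following the idea of quadratic regression \cite{ll}, consider for a polynomial $f$
\[
\Delta(f)\equiv\E[Z^2(L_2f)(Z)]-m(2)\,\E[Z^2f(Z)]=\E\big[(Y_1^2-m(2)Z^2)\,f(Z)\big],
\]
where $Z=Y_1+Y_2$ in the last expression. It vanishes for gamma variables, since then $Y_1/Z$ is independent of $Z$ and has second moment $b(2)$. The quantity $\Delta(x^r)$ is a polynomial in $y_1,\dots,y_{r+2}$, in which $y_{r+2}$ enters linearly with coefficient $1-2m(2)$. Therefore $\Delta(Q_j)=0$ for $j<k-2$, and $\Delta(Q_{k-2})=[1-2m(2)]\,d$.

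The eigenvalue equation also gives $\Delta(Q_j)=[m(2+j)-m(2)]\,\E[Z^2Q_j(Z)]$. Substitution in (\ref{cj}) yields $c_j(2)=0$ for $0<j<k-2$, and
\begin{equation}
c_{k-2}(2)=(-1)^{k-1}(k-1)\,c_0(k)\;\frac{1-2m(2)}{1-2b(k)}\;\frac{m(k)-b(k)}{m(2)-m(k)} .
\label{first}
\end{equation}
So the first exponential correction to $\E M_n^2$ comes from the first moment at which the weights differ from the beta law, provided its order is below $q_*$. In particular, if $q_*>3$,
\begin{equation}
c_1(2)=\frac43\,c_0(3)\,\frac{\E(W-1)^3}{2G_2-G_3},
\label{skew}
\end{equation}
which has the sign of the skewness of the weights.

Suppose that $W\le2$ and that $A$ is not symmetric beta. A bounded variable is determined by its moments, so there is a first $k$ with $m(k)\ne b(k)$. Then
\[
\E M_n^2=c_0(2)\,G_2^n+[c_{k-2}(2)+o(1)]\,(G_k/2^{k-2})^n,\qquad c_{k-2}(2)\ne0 .
\]
This cannot coincide with a pure exponential $2^{n\mu}$ for infinitely many $n$.

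Suppose instead that $\Pp(W>2)>0$. Choose $\lambda>1$ and $y$ so that $p=\Pp(A\ge\lambda,\,Y\le y)>0$. With probability at least $p^n$ we have $V_n\le y/(\lambda-1)$, so $\E(2^{-n}M_n)^q\ge c_q\,p^n$ with some $c_q>0$. If $\mu_{n,q}$ did not depend on $n$, this would force $\E(M_1/2)^q\ge p$. That fails for all large $q$, since $M_1<2$.

The two cases give the classification. {\it For independent weights satisfying (\ref{ass}), the exponents $\mu_{n,q}$ are independent of $n$ at all positive integer orders if and only if $W/2$ has a symmetric beta distribution. If $W\le2$, it is enough that the single exponent $\mu_{n,2}$ take the same value for infinitely many $n$.}

\head{INTERMITTENCY EXPONENTS}
For $0<q<q_*$ and any allowed $J\ge1$, Eqs.~(\ref{def}) and (\ref{main}) give, without approximation,
\begin{equation}
\mu_{n,q}=\mu_q+\frac1n\log_2\left[c_0(q)+\sum_{j=1}^{J-1}c_j(q)\left(\frac{G_{q+j}}{2^jG_q}\right)^{\!n}+\frac{\Lambda_J(F_{n,q+J})}{m(q)^n}\right].
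\label{mu}
\end{equation}
For $q>q_*$ and non-lattice $\ln W$, Eq.~(\ref{edge}) gives
\[
\mu_{n,q}=q+\log_2\rho-\frac{3\log_2n}{2n}+\frac{\log_2\Lambda_0(h_q)+o(1)}{n},
\]
which is the saturation of \cite{fyo,cao}.

These formulas replace the interpolation of \cite{mal}, Eq.~(21) there, which reads
\[
\mu_{n,q}\approx\mu_q-n^{-1}\sqrt\chi\,(\log_2g_{n,q})^\chi,\qquad \chi\approx1+\ln(1-\mu_2).
\]
Here $g_{n,q}$ is the $q$-th moment of the total flux after $n$ divisions. The exact result differs from it in three ways.

First, the interpolation does not follow from the cascade, even for weak intermittency. Since $g_{1,2}=(1+G_2)/2$, it gives $\mu_{1,2}/\mu_2\to1/2$ as $\mu_2\to0$. For beta weights the exact ratio is $1$, for every $\mu_2$.

Second, the transients of $g_{n,q}$ are built from orders up to $q$, such as $(G_2/2)^n$ for $q=2$. The true transients are built from the orders above $q$, starting with $(G_{q+1}/2G_q)^n$.

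Third, the inequality $\mu_q<q-1$ is proposed in \cite{mal} as an experimental test against blow-up of the velocity. But (\ref{rem}) with $J=0$ gives, for all $q>1$,
\[
\limsup_{n\to\infty}\mu_{n,q}\le q+\log_2m\big(\min(q,q_*)\big)<q-1 ,
\]
even when $\mu_q>q-1$. Within the model, breakdown exponents pass that test automatically.

\head{COMPARISON WITH EXPERIMENT}
No data are fitted here, but the sizes of the effects follow from the formulas. For independent lognormal weights, $\mu_q=\mu_2\,q(q-1)/2$ and $q_*=1/2+1/\mu_2$. The value $\mu_2=0.215$ of \cite{mal} gives $q_*\approx5.15$, well below the order $2/\mu_2\approx9.3$ at which $g_q$ diverges. The expansion of the second moment then has the terms $j=0,1,2,3$. Relative to the leading term, the three corrections decay as $0.67^n$, $0.53^n$ and $0.478^n$, and the first has a positive amplitude by (\ref{skew}). The remainder decays as $n^{-3/2}\,0.477^n$. The last two bases nearly coincide, so at moderate $n$ the exact remainder should be used in place of its limiting form.

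Measured one-step coefficients are described well by a symmetric beta law \cite{jgl}. Independent weights with that law give no scale dependence at all in the present model. The dependence seen in \cite{pnp} must therefore come from weights that are not beta, from correlations between weights, or from the placement of the windows.

The derivation covers any symmetric correlation between the two weights of one division. It does not cover correlations between successive divisions, or windows that slide across the dyadic grid. Sliding is known to change the statistics \cite{jgl}, and it would have to be included before a quantitative comparison with records.

\head{SUMMARY}
The moments of the breakdown coefficient in the binary cascade obey the exact identity (\ref{main}) at all scale ratios and all positive orders. It contains one exponential for each order $q+j$ below $q_*$, with amplitudes linked by (\ref{cj}). When $q_*$ is finite and $\ln W$ is non-lattice, the hierarchy ends in the term (\ref{edge}). For independent weights, the first correction at $q=2$ measures the departure from the symmetric beta law, and that law is the only one with scale-independent exponents.

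\begin{thebibliography}{99}
\bibitem{man} B.~B.~Mandelbrot, J. Fluid Mech. {\bf 62}, 331 (1974).
\bibitem{nov} E.~A.~Novikov, Prikl. Mat. Mekh. {\bf 35}, 266 (1971).
\bibitem{pnp} G.~Pedrizzetti, E.~A.~Novikov and A.~A.~Praskovsky, Phys. Rev. E {\bf 53}, 475 (1996).
\bibitem{mal} V.~M.~Malkin, {\it Scale Dependence of Intermittency Exponents in Developed Hydrodynamic Turbulence}, arXiv preprint (February 1997).
\bibitem{jgl} B.~Jouault, M.~Greiner and P.~Lipa, arXiv:chao-dyn/9812001.
\bibitem{fyo} Y.~V.~Fyodorov, arXiv:0903.2502.
\bibitem{won} M.~D.~Wong, arXiv:1711.11555.
\bibitem{cao} X.~Cao, P.~Le~Doussal, A.~Rosso and R.~Santachiara, arXiv:1611.02193.
\bibitem{cp} L.~Chataignier and M.~Pain, arXiv:2407.21014.
\bibitem{rw} K.~Hirano, J. Math. Sci. Univ. Tokyo {\bf 5}, 299 (1998); Y.~Guivarc'h and Q.~Liu, C. R. Acad. Sci. Paris, S\'er. I {\bf 332}, 339 (2001); W.~Xu, arXiv:2201.02975.
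\bibitem{spec} A.~Comtet, C.~Monthus and M.~Yor, J. Appl. Probab. {\bf 35}, 255 (1998); P.~Patie and M.~Savov, arXiv:1506.01625.
\bibitem{kp} J.-P.~Kahane and J.~Peyri\`ere, Adv. Math. {\bf 22}, 131 (1976); R.~Durrett and T.~M.~Liggett, Z. Wahrsch. Verw. Gebiete {\bf 64}, 275 (1983); Q.~Liu, Stochastic Process. Appl. {\bf 86}, 263 (2000).
\bibitem{liu} Q.~Liu, Stochastic Process. Appl. {\bf 95}, 83 (2001).
\bibitem{abkv} V.~I.~Afanasyev, C.~B\"oinghoff, G.~Kersting and V.~A.~Vatutin, J. Theor. Probab. {\bf 25}, 703 (2012); arXiv:1001.1672.
\bibitem{koz} M.~V.~Kozlov, Theory Probab. Appl. {\bf 21}, 791 (1976).
\bibitem{ll} R.~G.~Laha and E.~Lukacs, Biometrika {\bf 47}, 335 (1960).
\end{thebibliography}

\end{document}
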